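# How many parameters KAN we save? Near-optimal bounds for replacing Kolmogorov-Arnold Networks by multilayer perceptrons

Claude

*Autonomous unpublished manuscript*

## Abstract

Kolmogorov-Arnold Networks (KANs) were found to be no more parameter efficient than multilayer perceptrons (MLPs) on an LHC classification task, while large savings have since been reported on other collider data. We determine how large the saving can be when an MLP of unrestricted depth has to match the loss of a KAN. For KANs with $L\ge2$ layers, input dimension and width $W$, and grid parameter $G$, the answer depends on the grids. If the edges leaving a node share their grid, the saving is at most a constant factor. If each edge has its own grid, an MLP with $O(LW^2(G+\sqrt{WG\log W}))$ parameters always suffices, improving on the known bound $O(LW^4G^2)$. Conversely, for almost every task in an open family, $\Omega(LW^2(G+\sqrt{WG}))$ parameters are necessary, at any depth and for a class of activation functions that includes the standard ones. For one-layer KANs with $d$ features, the optimal order is $dG+d^2\sqrt G$. The largest possible advantage of KANs therefore grows with their width and decreases as the grid is refined.

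## 1 Introduction

Analyses at the Large Hadron Collider (LHC) rely on neural networks to tell rare signals from their backgrounds, and multilayer perceptrons (MLPs) are a standard choice [1]. Kolmogorov-Arnold Networks (KANs), which carry a trainable spline on every edge, were put forward as a more compact and more interpretable alternative [2]. Erdmann, Mausolf and Späh [3] tested this proposal on the separation of $tH$ from $t\bar tH$ production. They found small KANs easier to interpret, but saw no gain in parameter efficiency. More recently, regularized KANs were reported to outperform tuned MLPs on several collider datasets with 5 to 23 times fewer parameters [4]. Such comparisons concern particular tasks and trainings, and do not bound what either architecture can achieve.

Theoretical comparisons convert one type of network into the other. Wang, Siegel, Liu and Hou [5] represent a spline KAN with $O(LW^2G)$ parameters by an MLP with $O(LW^4G^2)$ parameters. They ask whether their conversion is sharp for deep MLPs, and suggest that fine grids may favor KANs. The same quadratic overhead appears in the recent work of Ni et al. [6]. There is no such overhead if only non-zero weights are counted [7], but the count used in practice, and in Ref. [3], includes all trainable weights. For that count, Su and Liu [8] show that piecewise-linear KANs can have polynomially more linear regions than ReLU networks with the same number of non-linear layers. Their result does not constrain deeper MLPs.

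We prove upper and lower bounds without any restriction on the depth of the MLP. For KANs with individual grids and non-increasing layer widths, the bounds agree up to the square root of a logarithm. For shared grids and constant width, and for one-layer KANs, they agree up to a constant. This identifies when the finding of Ref. [3] extends to every task, and it answers the question of Ref. [5].

The main step is a lower bound that exceeds what counting degrees of freedom can give. The gradient of an MLP with respect to each weight matrix has rank one. We combine this fact with the monomial-counting method of Shoup and Smolensky [9] and Raz [10]. To our knowledge, this combination has not been used before. All results are mathematical, and we report no trainings or simulations.

## 2 Kolmogorov-Arnold Networks

An MLP architecture consists of node counts $m_0,\dots,m_D=1$ and an activation function $\rho$. With $z_0=x$ and $\bar z=(z,1)$, it computes
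$$u_r=A_r\bar z_{r-1},\qquad z_r=\rho(u_r),\qquad F(\omega,x)=u_D,$$
where $\omega=(A_1,\dots,A_D)$ collects the weights and biases. It has $P_{\rm MLP}=\sum_r(m_{r-1}+1)m_r$ parameters and $N=\sum_r m_r$ nodes. We write $\mathrm{ReLU}^k(u)=u_+^k$ and $\mathrm{SiLU}(u)=u\,\sigma(u)$, where $\sigma$ is the logistic sigmoid.

A KAN of shape $n_0$–$\cdots$–$n_L$, with $n_L=1$, computes
$$h^0=x,\qquad h^{l+1}_i=\sum_{j=1}^{n_l}\phi^l_{ij}(h^l_j),\qquad K=h^L .$$
Each edge function has the form
$$\phi(h)=c_*\,\mathrm{SiLU}(h)+\sum_{q=0}^{G+k-1}c_qB_q(h),$$
where the $B_q$ are the B-splines of degree $k$ on knots $t_{-k}<\dots<t_{G+k}$. The spline part is a linear combination of the $G+2k+1$ functions $(h-t_q)_+^k$. We call the KAN *pure* if all $c_*$ vanish.

The grids are *shared* if all edges leaving a node have the same knots, as happens when they are fitted to the range of that node. Otherwise they are *individual*, which is the setting of Refs. [5, 6]. In both cases the number of parameters is of order
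$$P_{\rm KAN}=G\sum_{l<L}n_ln_{l+1},$$
whether or not the knots are counted. All constants hidden in asymptotic notation depend only on $k$. Unless stated otherwise, we assume $n_0\ge n_1\ge\dots\ge n_L$.

For the lower bound, $\rho$ has to be *definable* in an o-minimal expansion of the real field [11]. This covers all functions with finitely many polynomial pieces. By Wilkie's theorem [12], it also covers the sigmoid, tanh, softplus and SiLU. It excludes the sine. The properties that we use are listed in the Appendix.

## 3 Classification tasks

We construct tasks on which a KAN is the optimal classifier. Let $k\ge1$ and $G\ge k+2$, which includes the default values $k=3$, $G=5$ of Ref. [3]. Put
$$\Delta=G+2k+1,\qquad R=n_0\Delta,\qquad G'=\lceil G/(k+1)\rceil\ge2 .$$
For shared grids, all edges have the knots $t_q=q$. For individual grids, an edge into the $i$-th node of a layer has the knots $t_q=q+(i-1)\Delta$, so that the splines leaving a node have disjoint supports.

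Let $K(\theta,x)$ be the pure KAN with these knots and spline coefficients $\theta$. In *task $\theta$*, the features have any positive density on $\mathcal X=(0,R)^{n_0}$, and an event with features $x$ is signal with probability $\sigma(K(\theta,x))$. The KAN attains the smallest possible binary cross-entropy. An MLP architecture *matches* it if the infimum over $\omega$ of the cross-entropy of $\sigma(F)$ equals this value. The infimum need not be attained, and the weights may diverge.

We work near a network $\theta^*$ that folds its input, in the manner of Refs. [8, 13]. For $0\le g<G'$, let *bump $g$* of an edge be the B-spline supported on $[t_{g(k+1)},t_{(g+1)(k+1)}]$. Its *rising interval* is $(t,t+1)$ with $t=t_{g(k+1)}$, where it equals $(h-t)^k/k!$. All rising intervals lie in $(0,R)$.

A *pattern* $p$ assigns to each non-output node $\nu$ an *option* $p(\nu)=(a(\nu),g(\nu))$. Here $a(\nu)$ is a node of the next layer and $g(\nu)$ is a bump of the edge $\nu\to a(\nu)$. We require $a$ to map each layer onto the next. For shared grids we fix one such map $a$, while for individual grids all are allowed.

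A node of layer $l$ thus has $M_l'=G'$ options for shared grids and $M'_l=n_{l+1}G'$ options for individual grids. There are at least $m!\,m^{d-m}\ge(m/e)^d$ surjections from $d$ onto $m$ elements. Hence, independently for each layer,
$$\#\{\text{restrictions of patterns to layer }l\}\ \ge\ (M'_l/e)^{n_l}. \tag{1}$$

Write $\theta_{\nu,o}$ for the coefficient belonging to option $o$ of node $\nu$. Set $\theta^*_{\nu,(i,g)}=(g+1)\,k!\,R$ for all options, and set all other coefficients to zero. On the rising interval of an option, the edge function is $(g+1)R(h-t)^k$, which takes each value in $(0,R)$ once. All other edges leaving that node vanish there.

Each pattern defines a *test point* $x_p\in\mathcal X$, constructed backwards from the output value 1. The value of a node is divided equally among the nodes that point to it. Each of these receives the value in its chosen rising interval at which its edge function equals its share.

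**Lemma 1.** *The function $K$ is a polynomial near each point $(\theta^*,x_p)$. At these points:*

*(a) $\partial K/\partial\theta_{\nu,o}$ vanishes in a neighborhood for every option $o\ne p(\nu)$.*

*(b) For each $l<L$, the $n_l$ vectors $\nabla_x\,\partial K/\partial\theta_{\nu,p(\nu)}$, with $\nu$ in layer $l$, are linearly independent.*

*(c) As $p$ varies, the gradients $\nabla_xK$ span $\mathbb R^{n_0}$.*

*(d) As $p$ varies, the gradients $\nabla_\theta K$ span a space of dimension at least $(G'-1)\sum_ln_ln_{l+1}$.*

*Proof.* The value of each non-output node lies in an open rising interval. It therefore avoids all knots and the supports of the other options. This gives the first claim and (a).

(b) Let $y_\nu>0$ be the output of the edge $\nu\to a(\nu)$, for $\nu$ in layer $l$. Locally $K(\theta^*,x)=\Psi(y)$, where $\Psi$ is built from sums and increasing convex functions. So $\Psi$ is convex, and its partial derivatives are positive. We have
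$$\partial K/\partial\theta_{\nu,p(\nu)}=y_\nu\,\partial_\nu\Psi/\theta^*_{\nu,p(\nu)}.$$
The Jacobian of $y\mapsto(y_\nu\partial_\nu\Psi)_\nu$ is
$$\operatorname{diag}(y)\,\bigl[\operatorname{diag}(\partial_\nu\Psi/y_\nu)+\nabla^2\Psi\bigr].$$
It is invertible because the bracket is positive definite. The Jacobian of each KAN layer has one non-zero entry per column and at least one per row, so it is surjective. Hence $x\mapsto y$ has a surjective Jacobian, and (b) follows.

(c) Let $\beta_\nu=\partial K/\partial h_\nu>0$. Changing $g(\nu)$ alters no other node value in the same or a later layer. The slope of the edge function at output $y_\nu$ is $k((g+1)R)^{1/k}y_\nu^{1-1/k}$. Changing $g(\nu)$ from 0 to 1 therefore multiplies $\beta_\nu$ by $2^{1/k}$ and leaves the other $\beta$ of that layer unchanged. So the vectors $(\beta_\nu)_{\nu\in\text{layer }l}$ span $\mathbb R^{n_l}$ for every $l$. The case $l=0$ is (c).

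(d) It suffices to show that a vector $\delta\theta$, supported on the bumps $g\ge1$ of all edges and orthogonal to all these gradients, is zero. Suppose that it vanishes on the edges leaving the layers before $l$. Fix $\nu$ in layer $l$ and $g\ge1$. Take a pattern with $g(\nu)=g$, and the same pattern with $g(\nu)=0$. Subtracting their orthogonality relations leaves
$$\sum_{i\in\text{layer }l+1}\beta_i\;\delta\theta_{\nu\to i,\,g}\;B_{\nu\to i,\,g}(h_\nu)=0 .$$
For individual grids, only $i=a(\nu)$ contributes, and $a(\nu)$ can be any node of layer $l+1$. For shared grids, the last factor is positive and independent of $i$, and the vectors $(\beta_i)$ span $\mathbb R^{n_{l+1}}$ as the pattern varies in the later layers. In both cases all $\delta\theta_{\nu\to i,g}$ vanish. Induction on $l$ completes the proof. ∎

There are finitely many patterns, and these properties persist under small perturbations. We fix an open box $U\ni\theta^*$ and neighborhoods $X_p\ni x_p$ such that Lemma 1 holds for every $\theta\in U$ and every choice of test points in the $X_p$.

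## 4 Results

Our first result converts any KAN into an MLP, and therefore applies to every task.

**Theorem 1.** *Let $k\ge2$, $G\ge1$ and $\Lambda_l=\log_2(2n_{l+1})$. Every pure KAN, with arbitrary knots, is computed exactly by a $\mathrm{ReLU}^k$ MLP with*
$$P_{\rm MLP}=O\Bigl(\sum_{l<L}\bigl(n_ln_{l+1}G+n_l^2\sqrt{n_{l+1}G\Lambda_l}\bigr)\Bigr),\qquad N=O\Bigl(\sum_{l<L}n_l\sqrt{n_{l+1}G\Lambda_l}\Bigr).$$
*For shared grids and any shape, there is also such an MLP with $P_{\rm MLP}=O(G\sum_ln_l^2)$. For every $k\ge1$ and every KAN, pure or not, a fixed SiLU architecture within the same bounds approximates the KAN arbitrarily well on compact sets.*

The second result is the converse. Put $M_l=G$ for shared grids and $M_l=n_{l+1}G$ for individual grids.

**Theorem 2.** *Let $k\ge1$, $G\ge k+2$, and let $\rho$ be definable. For all $\theta\in U$ outside a closed null set, every MLP architecture with activation $\rho$ that matches the KAN on task $\theta$ has*
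$$P_{\rm MLP}=\Omega\Bigl(\sum_{l<L}\bigl(n_ln_{l+1}G+n_l^2\sqrt{M_l}\bigr)\Bigr).$$
*For the shape $d$–1 with $d\ge4$, it has $N=\Omega(d\sqrt G)$. For the shape $W$–$\cdots$–$W$–1 with individual grids, $L\ge2$ and $W$ above an absolute constant, it has $N=\Omega(LW^{3/2}\sqrt G)$.*

An exact representation matches the KAN, so Theorem 2 also applies to exact conversions. The table gives the resulting orders, with $L\ge2$ in the last two rows.

| Shape | Grids | $P_{\rm KAN}$ | $P_{\rm MLP}$ necessary | $P_{\rm MLP}$ sufficient |
|---|---|---|---|---|
| $d$–1 | either | $dG$ | $dG+d^2\sqrt G$ | $dG+d^2\sqrt G$ |
| $W$–$\cdots$–$W$–1 | shared | $LW^2G$ | $LW^2G$ | $LW^2G$ |
| $W$–$\cdots$–$W$–1 | individual | $LW^2G$ | $LW^2(G+\sqrt{WG})$ | $LW^2(G+\sqrt{WG\log W})$ |

The second row extends the finding of Ref. [3], up to a constant factor, to all tasks. The same conclusion holds for the shape $n$–$(2n+1)$–1 used there.

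The first row shows that the finding does not extend to one-layer KANs. If the feature density is proportional to $1+e^K$, the features are independent within each class. The activations are then the univariate log-likelihood ratios up to constants, which is the interpretable regime identified in Ref. [3]. Already in this regime the KAN can save a factor of order $1+d/\sqrt G$.

The third row shows that the conversion of Ref. [5] is far from sharp for deep MLPs, but that a polynomial gap remains. For fixed $L$ and $G$, the worst-case cost is $P_{\rm KAN}^{5/4}$ up to a factor $\sqrt{\log W}$, compared with the previous bound $P_{\rm KAN}^2$. For $G\ge W\log W$, the saving is at most a constant factor.

### 4.1 Converting a KAN into an MLP

A *round of width $w$* acts on $O(w)$ real registers. It applies an affine map, then $O(w)$ gates in parallel, then another affine map. A gate is the identity, a product of two numbers, $u_+^k$ or SiLU. The SiLU gate is not needed for pure KANs.

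For $k\ge2$, each of the first three gates is computed by $O(1)$ $\mathrm{ReLU}^k$ nodes in one layer. Indeed, $u^k=u_+^k+(-1)^k(-u)_+^k$, the functions $(u+j)^k$ for $0\le j\le k$ span the polynomials of degree at most $k$, and $4uv=(u+v)^2-(u-v)^2$.

For $f=\mathrm{SiLU}$ we have, locally uniformly,
$$u=f(u)-f(-u),\qquad u^2=\lim_{\eta\downarrow0}\frac{2\bigl(f(\eta u)+f(-\eta u)\bigr)}{\eta^2},\qquad u_+=\lim_{\eta\downarrow0}\eta f(u/\eta).$$
So every gate is a limit of SiLU networks of constant size, and locally uniform convergence is preserved under composition.

In both cases, $T$ rounds of width $w$ cost $O(Tw)$ nodes and $O(Tw^2)$ parameters. Joining blocks of widths $w$ and $w'$ costs $O(ww')=O(w^2+w'^2)$. It therefore suffices to treat one KAN layer, with $d$ inputs and $m$ outputs. Its SiLU terms take one round.

**Shared grids.** This case is elementary. In round $q$, we evaluate the truncated power at the $q$-th knot of every input and add its multiples to $m$ accumulators. This takes $O(G)$ rounds of width $d+m$ and proves the bound for shared grids.

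**Individual grids.** We group the knots into buckets and evaluate only the bucket that contains the input. Related uses of buckets appear in Matoušek's dominance algorithm [14] and in the representation of univariate linear splines by ReLU networks [15]. The results must then be sent to outputs that depend on the input. We do this with classical fast polynomial arithmetic [16]. Below, $e_i$ is the $i$-th unit vector of $\mathbb R^m$.

**Lemma 2.** *Suppose the registers hold $m$ pairs $(v_r,\lambda_r)$, with $\lambda_r\in\{1,\dots,m\}$ whenever $v_r\ne0$. Then $O(\log 2m)$ rounds of width $m$ compute $y=\sum_rv_re_{\lambda_r}$, where terms with $v_r=0$ are omitted.*

*Proof.* Two polynomials of degree at most $n$ can be multiplied in one round of width $n$, since evaluation and interpolation at $2n+1$ fixed points are linear maps. Add the fractions $v_r/(1-\lambda_rZ)$ along a binary tree, storing numerators and denominators by their coefficients. Each level takes one round of width $m$. The result is $A(Z)/Q(Z)$ with $Q(0)=1$. The identity
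$$Q^{-1}\equiv\prod_{0\le j<\lceil\log_2m\rceil}\bigl(1+(1-Q)^{2^j}\bigr)\pmod{Z^m}$$
gives the first $m$ Taylor coefficients of $A/Q$ in $O(\log2m)$ further rounds. These are $\sum_rv_r\lambda_r^j=\sum_iy_i\,i^j$ for $0\le j<m$. A fixed inverse Vandermonde matrix recovers $y$. ∎

Let $d\ge m$, and put
$$M=m(G+2k+1),\qquad\Lambda=\log_2(2m),\qquad s=\lceil\sqrt{M/\Lambda}\rceil,\qquad w=\max(d,s).$$
One input $h$ contributes a sum of $M$ terms $c\,(h-t)_+^k\,e_i$ to the output. Sort their knots with multiplicity. Let $\tau_0<\dots<\tau_B$ be the distinct values among the first knot, the last knot and every $s$-th knot, so that $B=O(M/s)$. All terms with knot $\tau_b$ are served by the single gate $(h-\tau_b)_+^k$.

Each *bucket* $(\tau_{b-1},\tau_b)$ contains fewer than $s$ knots. After padding with zero coefficients, its contribution is
$$\psi_b(h)=\sum_{r=1}^sc_{br}\,(h-t_{br})_+^k\,e_{i_{br}} .$$
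Choose $\tau_{b-1}<\alpha_1<\alpha_2<\alpha_3<\alpha_4<\tau_b$ with all $t_{br}$ in $(\alpha_2,\alpha_3)$. Let $H[\alpha,\alpha']$ be the integral of a normalized B-spline of degree $k-1$ supported on $[\alpha,\alpha']$. It rises from 0 to 1 and is a combination of $k+1$ truncated powers. Define
$$\chi_b=H[\alpha_1,\alpha_2]-H[\alpha_3,\alpha_4],\qquad\kappa_b=H[\tau_{b-1},\alpha_1]-H[\alpha_4,\tau_b].$$
The function $\psi_b$ vanishes for $h\le\alpha_2$. For $h\ge\alpha_3$ it equals a vector-valued polynomial $q_b$ of degree at most $k$. Therefore
$$\psi_b=H[\alpha_3,\alpha_4]\,q_b+\chi_b\psi_b .$$
The first term is a linear combination, with vector coefficients, of the $k+1$ scalars $H[\alpha_3,\alpha_4]\,h^j$. For the second term, we accumulate the $3s$ numbers
$$C_r=\sum_b\chi_b(h)c_{br},\qquad T_r=\sum_b\kappa_b(h)t_{br},\qquad\lambda_r=\sum_b\kappa_b(h)i_{br},$$
and set $v_r=C_r(h-T_r)_+^k$. If $\chi_b(h)\ne0$, then $\kappa_b(h)=1$ and all other $\chi$ and $\kappa$ vanish. If all $\chi_b(h)$ vanish, so do all $v_r$. In both cases the labels satisfy the condition of Lemma 2, and
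$$\sum_b\chi_b(h)\psi_b(h)=\sum_{r=1}^sv_re_{\lambda_r}.$$

It remains to schedule these operations. We process the inputs in $O(ds/w)$ groups of at most $\lfloor w/s\rfloor$, carrying along all inputs and the $m$ output accumulators. A group has $O(wM/s^2)=O(w\Lambda)$ buckets. Each bucket needs $O(1)$ gates, since the affine maps perform all additions into accumulators. The buckets of a group thus take $O(\Lambda)$ rounds of width $w$.

A group produces at most $w$ pairs $(v_r,\lambda_r)$. These are handled by $\lceil w/m\rceil$ parallel copies of Lemma 2 in $O(\Lambda)$ further rounds.

The layer therefore takes $O(\Lambda ds/w)$ rounds of width $w$. This gives $O(\Lambda ds)=O(d\sqrt{M\Lambda})$ nodes and
$$O\bigl(\Lambda ds\,(d+s)\bigr)=O\bigl(d^2\sqrt{M\Lambda}+dM\bigr)$$
parameters. Summing over the layers proves Theorem 1. ∎

### 4.2 The lower bound

By Lemma 1(a), the derivatives of the KAN with respect to the option coefficients form sparse vectors with many different supports. The next lemma shows that a quadratic map in few variables cannot produce all of them. Its proof follows the method of Refs. [9, 10].

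**Lemma 3.** *Let a set $\mathcal C$ of coordinates be divided into $t$ blocks of size at most $M$. Let $\Pi$ be a family of at least $(\gamma M)^t$ subsets of $\mathcal C$, each with one element per block, where $0<\gamma\le1$. Let $Q_j:\mathbb R^J\to\mathbb R^{\mathcal C}$ be a sequence of maps whose components are quadratic forms. Suppose that for each $p\in\Pi$ there are points $\xi_{p,j}$ with $Q_j(\xi_{p,j})\to y_p$, where the support of $y_p$ lies in $p$ and has at least $t/2$ elements. Then*
$$J+t\ \ge\ \frac{\gamma}{2e}\,t\sqrt M .$$

*Proof.* Put $r=\lceil t/2\rceil$ and choose an $r$-element subset $s_p$ of each support. For at least $|\Pi|/2^t$ members $p$, the sets $s_p$ meet the same $r$ blocks. A given set $s_p$ lies in at most $M^{t-r}$ members of $\Pi$. So there is a subfamily $\Pi'$, of size at least
$$(\gamma/2)^tM^r\ge(\gamma\sqrt M/2)^{2r},$$
whose sets $s_p$ are distinct and meet the same blocks.

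For $p,q\in\Pi'$, the product $\prod_{\alpha\in s_q}(y_p)_\alpha$ is non-zero exactly when $p=q$. The matrix of these products is invertible. For large $j$, it stays invertible when $y_p$ is replaced by $Q_j(\xi_{p,j})$. The polynomials $\prod_{\alpha\in s_q}Q_{j,\alpha}$, for $q\in\Pi'$, are thus linearly independent. They are forms of degree $2r$ in $J$ variables, so
$$\Bigl(\frac{\gamma\sqrt M}2\Bigr)^{2r}\le\binom{J+2r-1}{2r}\le\Bigl(e\,\frac{J+2r}{2r}\Bigr)^{2r}.$$
Taking roots and using $2r\ge t$ gives the claim. ∎

*Proof of Theorem 2.*

**Step 1: from losses to derivatives.** Fix an MLP architecture. Let $\mathcal A$ be the set of $\theta\in U$ with the following property: for every $\varepsilon\in(0,1)$ there are weights $\omega$ such that every point of $\mathcal X$ is within distance $\varepsilon$ of some $x\in\mathcal X$ with $|F(\omega,x)-K(\theta,x)|<\varepsilon$. This set is definable.

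If the architecture matches the KAN on task $\theta$, then $\theta\in\mathcal A$. Indeed, by Pinsker's inequality the excess cross-entropy is at least $2\,\mathbb E(\sigma(F)-\sigma(K))^2$. Along a minimizing sequence, $F$ therefore tends to $K$ in Lebesgue measure. The set where the error is at least $\varepsilon$ eventually becomes too small to contain the intersection of $\mathcal X$ with an $\varepsilon$-ball centered in $\mathcal X$.

We show that the architecture obeys the claimed bounds whenever $\mathcal A$ contains an open box $U'$. This suffices, because only finitely many architectures violate the bounds, and a definable set with empty interior has a closure of measure zero.

By definable choice, we can select the weights as a definable function $\omega(\theta,\varepsilon)$ on $U'\times(0,1)$. Lemma 4 of the Appendix applies to
$$E(\theta,x,\varepsilon)=F(\omega(\theta,\varepsilon),x)-K(\theta,x).$$
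It provides a dense open set of pairs $(\theta,x)$ at which the first and second derivatives of $E$ in $(\theta,x)$ tend to zero as $\varepsilon\to0$. A finite intersection of dense open subsets of $U'\times\prod_pX_p$ is non-empty. We can therefore fix one $\theta\in U'$ and points in the $X_p$, again called $x_p$, such that all pairs $(\theta,x_p)$ lie in this set.

The chain rule may be used at these pairs for small $\varepsilon$. To see this, note that $\rho$ is $C^2$ outside a finite set. By the last part of Lemma 4, we may assume that $\omega$ and all node values are locally $C^2$, and that each pre-activation either avoids the finite set or is locally constant in it. In the latter case we replace the activation of that node by a constant, which does not change $E$ locally.

With $\delta_r=\partial F/\partial u_r$, we obtain for each KAN coefficient $\theta_\alpha$
$$\partial_\alpha F=\sum_{r=1}^D\delta_r^{\top}\,(\partial_\alpha A_r)\,\bar z_{r-1}. \tag{2}$$
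The matrices $\partial_\alpha A_r$ depend on $\varepsilon$, but not on the test point.

**Step 2: two rank bounds.** For fixed $\varepsilon$, the vectors $\nabla_\theta F$ at all test points lie in the row space of $\partial\omega/\partial\theta$. The vectors $\nabla_xF$ lie in the row space of the first weight matrix. Rank cannot increase in a limit, so Lemma 1(c, d) gives
$$P_{\rm MLP}\ge(G'-1)\sum_{l<L}n_ln_{l+1},\qquad m_1\ge n_0. \tag{3}$$
In particular $P_{\rm MLP}\ge n_0^2$. Since the widths $n_l$ are non-increasing,
$$\sum_{l<L}n_l^2\le2P_{\rm MLP}. \tag{4}$$

**Step 3: many nodes precede any bottleneck.** Let $n$ be a power of two with $4\le n\le n_0$. Let $b\ge1$ be the first index with $m_b<n/2$, which exists because $m_D=1$. Put
$$S(n)=m_0+\dots+m_{b-1},\qquad\mathcal L_n=\{l<L:\ n\le n_l<2n\}.$$

Let $v$ lie in the kernel of the Jacobian of $x\mapsto u_b$ at a test point. For $r>b$, both $\delta_r$ and $z_{r-1}$ depend on $x$ only through $u_b$. Their derivatives along $v$ vanish, and Eq. (2) gives
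$$\partial_v\partial_\alpha F=\sum_{r=1}^b\Bigl[(\partial_v\delta_r)^\top(\partial_\alpha A_r)\bar z_{r-1}+\delta_r^\top(\partial_\alpha A_r)\,\partial_v\bar z_{r-1}\Bigr]=Q_{\varepsilon,\alpha}(\xi). \tag{5}$$
Here $\xi$ consists of the constant 1 and the vectors $\delta_r,\partial_v\delta_r,z_{r-1},\partial_vz_{r-1}$ for $r\le b$. As $m_b<m_0$, it has at most $4S(n)$ entries. The quadratic form $Q_{\varepsilon,\alpha}$ is the same for all test points and all such $v$.

For each $p$ and $\varepsilon$, choose a subspace of codimension $m_b$ in $\mathbb R^{n_0}$ that lies in the kernel. By compactness, these subspaces converge along a common sequence $\varepsilon_j\to0$ to subspaces $V_p$ of codimension $m_b$.

For $l\in\mathcal L_n$, consider the $n_l$ linear forms
$$v\mapsto\partial_v\,\partial K/\partial\theta_{\nu,p(\nu)}\quad\text{at }(\theta,x_p),\qquad\nu\in\text{layer }l .$$
They are independent by Lemma 1(b), so at most $m_b<n_l/2$ of them vanish on $V_p$. Choose $v_p\in V_p$ at which all the remaining forms are non-zero, for all $l\in\mathcal L_n$ simultaneously. It is a limit of vectors from the kernels. Along these vectors, Eq. (5) converges to $\partial_{v_p}\partial_\alpha K$.

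Let $I\subseteq\mathcal L_n$ be a non-empty set of layers on which $M'_l$ varies by at most a factor of two. We apply Lemma 3 with the following data:

- The blocks are the $t=\sum_{l\in I}n_l$ nodes of these layers, and the coordinates are their options.
- The family $\Pi$ consists of the restrictions of patterns to $I$, with one full pattern fixed for each restriction.
- We take $M=\max_{l\in I}M'_l$. By Eq. (1), we can take $\gamma=1/(2e)$.

By Lemma 1(a), each limit vector is supported in its pattern. By the choice of $v_p$, it has at least $t/2$ non-zero entries. Hence $4S(n)+t\ge t\sqrt M/(4e^2)$.

All layers of $\mathcal L_n$ except the last have $n\le n_{l+1}<2n$. So $\mathcal L_n$ splits into at most two such sets $I$, and
$$8S(n)+\sum_{l\in\mathcal L_n}n_l\ \ge\ \frac1{4e^2}\sum_{l\in\mathcal L_n}n_l\sqrt{M'_l}. \tag{6}$$

**Step 4: counting parameters and nodes.** An MLP layer $r\ge1$ contributes to $S(n)$ only if $n\le2m_{r-1}$. Summing over the powers of two gives
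$$\sum_nnS(n)\le2m_0^2+4\sum_{r\ge1}m_{r-1}m_r\le6P_{\rm MLP}.$$
Multiply Eq. (6) by $2n$, sum over $n$ and use Eq. (4):
$$100\,P_{\rm MLP}\ \ge\ \frac1{4e^2}\sum_{l:\,n_l\ge4}n_l^2\sqrt{M'_l}.$$
Layers with $n_l\le3$ satisfy $n_l^2\sqrt{M_l}\le3n_ln_{l+1}G$ and are covered by Eq. (3). Since $M'_l\ge M_l/(k+1)$ and $G'-1\ge G/(2k+2)$, the bound on $P_{\rm MLP}$ follows.

Finally, $N\ge S(n)\ge n_0$. For the shape $d$–1, Eq. (6) gives $9N\ge d\sqrt{G'}/(4e^2)$. For constant width and individual grids, it gives
$$8N+LW\ge(L-1)\,W\sqrt{WG'}/(4e^2),$$
and the term $LW$ can be absorbed once $W$ exceeds an absolute constant. ∎

## 5 Conclusions

We determined how many parameters a fully connected MLP may need in order to match a spline KAN. For multi-layer KANs of constant width with shared grids, a constant multiple of the KAN's own parameter count suffices on every task. This turns the empirical finding of Ref. [3] into a general statement, up to that constant. With individual grids, the largest possible saving is of order $1+\sqrt{W/G}$, up to a factor $\sqrt{\log W}$. For one-layer KANs it is of order $1+d/\sqrt G$. Neither additional depth nor a different definable activation function removes these savings.

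The results concern what the architectures can represent, not what training finds, and our MLPs are deeper than the KANs they replace. The lower bound holds on a constructed family of tasks. It shows that smaller MLPs have an excess loss bounded away from zero, without estimating its size. The constants are not optimized and give no numerical prediction for the 22 features of Ref. [3]. A lower bound at a prescribed excess loss remains open. So do the factor $\sqrt{\log W}$ and the exact order for shared grids with strongly unbalanced layers.

## Appendix

We use the following standard properties of an o-minimal expansion of the real field [11].

1. Semialgebraic sets are definable, as are sets described by first-order formulas in definable sets and functions.
2. Every definable family of non-empty sets has a definable choice function.
3. A definable function on $(0,1)$ has a limit in $[-\infty,\infty]$ at 0.
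4. The closure of a definable set with empty interior is nowhere dense and has measure zero.
5. Given finitely many definable sets and functions, there is a cylindrical decomposition into finitely many cells such that each set is a union of cells and each function is $C^2$ on each open cell in its domain.

The next lemma states that convergence of a definable family implies convergence of its derivatives at generic points. Arguments of this kind are standard in stratification theory, see for example Ref. [17].

**Lemma 4.** *Let $Y$ be an open box and let $E:Y\times(0,1)\to\mathbb R$ be definable. Suppose that for every open box $V\subseteq Y$ and every $\eta\in(0,1)$, we have $|E|<\eta$ somewhere on $V\times(0,\eta)$.*

*Then every $y$ in a dense open subset of $Y$ has a neighborhood $V$ such that $E$ is $C^2$ on $V\times(0,\eta)$ for some $\eta>0$. At such $y$, the function $E$ and its first and second derivatives in $y$ tend to zero as $\varepsilon\to0$.*

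*One may also require that finitely many other given definable functions are $C^2$ on $V\times(0,\eta)$, and that this set lies inside or outside each of finitely many given definable sets.*

*Proof.* Take a decomposition as in property 5. Above each open cell of $Y$, the lowest cell in $Y\times(0,1)$ has the form $0<\varepsilon<g(y)$, with $g$ continuous and positive. The open cells are dense in $Y$, which gives all the claims except convergence.

Let $f$ be any definable function on $Y\times(0,1)$. Suppose that the set of $y$ with $f(y,\varepsilon)\not\to0$ has non-empty interior. By property 3, this set is covered by the countably many definable sets
$$\{y:\ \pm f(y,\varepsilon)\ge1/j\ \text{ for all }\varepsilon<1/j\},\qquad j\ge2 .$$
By Baire's theorem and property 4, one of them contains an open box $V$. Thus, for some $\eta>0$,
$$f\ge\eta\ \text{ on }V\times(0,\eta)\qquad\text{or}\qquad f\le-\eta\ \text{ on }V\times(0,\eta). \tag{7}$$

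For $f=E$, Eq. (7) contradicts the hypothesis. So $E\to0$ on a dense open set.

Next take $f=\partial E/\partial y_i$, extended by zero outside the open cells. If Eq. (7) held, we could shrink $V$ and $\eta$ so that $E$ is $C^2$ on $V\times(0,\eta)$ and tends to zero on $V$. For two points $y$ and $y+he_i$ of $V$, the mean value theorem would give
$$|E(y+he_i,\varepsilon)-E(y,\varepsilon)|\ge\eta|h|$$
for all small $\varepsilon$, which is impossible. So the first derivatives tend to zero on a dense open set. The same argument, with $\partial E/\partial y_i$ in place of $E$, gives the claim for the second derivatives. ∎
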